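# Higher Auslander correspondence without a bound on the global dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Jasso proved that a dualizing variety is $d$-abelian, or equivalently $d$-cluster-tilting in a module category, if and only if it has global dimension at most $d+1$ and satisfies a grade condition on each side. We show that the dimension bound and almost all of one side can be dispensed with. For arbitrary idempotent complete additive categories, it suffices to assume the epimorphism axiom, a weak pushout condition, and cokernel sequences of unspecified finite length. For dualizing varieties, finite injective dimension of the projectives on one side suffices, up to a self-injective direct factor. We also find the optimal dimension bound under which left and right grade conditions force positive dominant dimension.

## 1. Introduction

### 1.1. Terminology

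Fix $d\ge1$. Categories are essentially small, additive and idempotent complete. For such a category $\mathcal A$, write $P_X=\mathcal A(-,X)$ and $P^X=\mathcal A(X,-)$ for the representable right and left modules. *Modules are finitely presented* unless stated otherwise. We write $M^*=\operatorname{Hom}(M,\mathcal A)$ and call $M$ *torsion* if $M^*=0$.

The category $\mathcal A$ is *coherent* if it has weak kernels and weak cokernels. The modules on each side then form an abelian category, and $\mathsf E^iM:=\operatorname{Ext}^i(M,\mathcal A)$ is a module on the other side. The *grade* of $M$ is $\inf\{i\mid \mathsf E^iM\neq0\}$. A coherent category is *Gorenstein of dimension $\le g$* if $\mathsf E^iM=0$ for all $i>g$ and all left and right modules $M$. It is *self-injective* if this holds with $g=0$.

A complex $X^0\to\dots\to X^{n+1}$ gives an *$n$-kernel* of its last morphism if $0\to P_{X^0}\to\dots\to P_{X^{n+1}}$ is exact. Dually, it may give an *$n$-cokernel* of its first morphism. It is *$n$-exact* if it gives both. As in [IJ], $\mathcal A$ is *$d$-abelian* if four axioms hold:

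- every morphism has a $d$-kernel;
- every morphism has a $d$-cokernel;
- every epimorphism ends a $d$-exact sequence;
- every monomorphism begins a $d$-exact sequence.

### 1.2. Known results

Let $R$ be a commutative artinian ring. Extending Iyama's correspondence [I2], Iyama and Jasso proved the following.

**Theorem** ([IJ, Theorem 1.2]). *For a dualizing $R$-variety $\mathcal A$, the following are equivalent.*

- (a) *$\mathcal A$ is $d$-abelian.*
- (b) *$\mathcal A$ is equivalent to a $d$-cluster-tilting subcategory of $\operatorname{mod}\mathcal B$ for a dualizing $R$-variety $\mathcal B$.*
- (c) *$\mathcal A$ is $d$-Auslander, that is, $\operatorname{gl.dim}\mathcal A\le d+1\le\operatorname{dom.dim}\mathcal A$.*
- (d) *$\operatorname{gl.dim}\mathcal A\le d+1$, and all torsion modules, left and right, have grade at least $d+1$.*

Later work removed the dualizing hypothesis. Kvamme [K1, Corollary 1.3] and Ebrahimi–Nasr-Isfahani [EN] showed that every $d$-abelian category is $d$-cluster-tilting in an abelian category. The converse is due to Jasso [J]. Kvamme also axiomatized the precluster tilting subcategories of Iyama–Solberg [IS].

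Gulisz [G] characterized $d$-abelian categories by coherence, global dimension at most $d+1$, and a dual pair of conditions on modules. He observed that a coherent category has $d$-kernels if and only if it has $d$-cokernels. Klapproth [Kl] gave a related characterization among categories having both. There are also versions for exact and dg categories [K2, M, T].

These characterizations of $d$-abelian categories all retain the bound $d+1$ on the global dimension, that is, the existence of $d$-kernels or $d$-cokernels for all morphisms.

### 1.3. New results

Consider the following conditions.

- **(Epi$_d$)** Every epimorphism ends a $d$-exact sequence.
- **(Push$_d$)** If $f\colon X\to Y$ begins a $d$-exact sequence and $g\colon X\to Z$ is arbitrary, then $f'g=g'f$ for some morphism $g'\colon Y\to W$ and some monomorphism $f'\colon Z\to W$.
- **(Fin)** Every morphism has an $n$-cokernel for some $n$, which may depend on the morphism.

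In a category with weak cokernels, (Push$_d$) follows from the classical axiom that every monomorphism is a kernel (Lemma 2.1).

**Theorem 1.** *A category is $d$-abelian if and only if it satisfies* (Epi$_d$), (Push$_d$) *and* (Fin).

By [J, K1, EN], these three conditions therefore characterize the $d$-cluster-tilting subcategories of abelian categories. Not even weak kernels are assumed. As a special case, one of the two grade bounds in (d) can be lowered from $d+1$ to $2$.

In the Krull–Schmidt case, finiteness of the global dimension also becomes a conclusion.

**Theorem 2.** *A Krull–Schmidt Gorenstein category satisfies* (Epi$_d$) *and* (Push$_d$) *if and only if it is the product of a $d$-abelian category and a self-injective category.*

For dualizing varieties, the Gorenstein hypothesis can be made one-sided and the remaining hypotheses local. A *$d$-almost split sequence* is a $d$-exact sequence with indecomposable end terms whose first morphism is left almost split and whose last morphism is right almost split.

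**Theorem 3.** *For a dualizing $R$-variety $\mathcal A$, the following are equivalent.*

1. *$\mathcal A$ is the product of a $d$-Auslander dualizing $R$-variety and a self-injective one.*
2. *Every $P_X$ has finite injective dimension, and* (Epi$_d$) *and* (Push$_d$) *hold.*
3. *Every $P_X$ has finite injective dimension, and every indecomposable object that is the target of a non-split epimorphism is the last term of a $d$-almost split sequence.*

*In particular, if $\mathcal A$ is connected and not self-injective, then (2) and (3) are equivalent to* (a)–(d).

This yields a converse to Iyama's existence theorem for $d$-almost split sequences (Corollary 6.2). Our last theorem sharpens the implication (d)$\Rightarrow$(c).

**Theorem 4.** *Let $p,q\ge1$, and let $\mathcal A$ be Gorenstein of dimension $\le p+q$. Suppose that torsion right modules have grade $>p$ and torsion left modules have grade $>q$. Then, on both sides, $\mathsf E^jM$ is torsion for all $M$ and all $j\geq1$, and torsion modules have grade $>\max(p,q)$. If $\mathcal A$ is a dualizing $R$-variety, then $\operatorname{dom.dim}\mathcal A>\max(p,q)$.*

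For $p=q=d$, this replaces global dimension $\le d+1$ by Gorenstein dimension $\le 2d$ as the hypothesis that gives dominant dimension $\geq d+1$. For $(p,q)=(d,1)$, it shows that two of Kvamme's axioms are redundant (Remark 4.2).

Section 7 shows that the bound $p+q$ is optimal for all $p,q\geq 1$, that no condition in Theorem 1 can be omitted, and that the finiteness hypotheses in Theorems 1 and 3 cannot be moved to the other side.

## 2. Torsion modules

For a morphism $f$, the right module $\operatorname{coker}P_f$ is torsion if and only if $f$ is an epimorphism. The left module $\operatorname{coker}P^f$ is torsion if and only if $f$ is a monomorphism. Torsion modules are closed under quotients and extensions.

Suppose that $\mathcal A$ has weak cokernels, so that left modules form an abelian category. Let $\mathcal S$ be the class of left modules all of whose submodules are torsion. It is a Serre subcategory, and

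$$\text{a module in $\mathcal S$ that embeds in a representable module is zero.}\tag{2.1}$$

**Lemma 2.1.** *Let $\mathcal A$ have weak cokernels.*

1. (Push$_d$) *holds if and only if $\operatorname{coker}P^f\in\mathcal S$ for every $f$ that begins a $d$-exact sequence.*
2. *Every monomorphism is a kernel if and only if $\operatorname{Ext}^1(N,\mathcal A)=0$ for all torsion left modules $N$. In this case every torsion left module lies in $\mathcal S$, and* (Push$_d$) *holds.*

*Proof.* (1) Let $f\colon X\to Y$. Every submodule of $\operatorname{coker}P^f$ is generated by the class of a single morphism $g\colon X\to Z$. Let $(f',-g')\colon Z\oplus Y\to W$ be a weak cokernel of $\binom gf$.

For a morphism $h$ with source $Z$, the composite $hg$ factors through $f$ if and only if $h$ factors through $f'$. Hence the submodule generated by $g$ is $\operatorname{coker}P^{f'}$. It is torsion exactly when $f'$ is monic. Moreover, $f'$ is monic as soon as some such $h$ is monic. This proves (1).

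(2) Let $f$ be monic, with weak cokernel $c$. Then $f$ is a kernel if and only if it is a kernel of $c$. This says precisely that $\operatorname{Ext}^1(\operatorname{coker}P^f,\mathcal A)=0$.

For the second assertion we argue as in [IJ, Proposition 3.2]. If $N$ is torsion and $L\subseteq N$, then $N/L$ is torsion. The exact sequence
$$0=N^*\to L^*\to\operatorname{Ext}^1(N/L,\mathcal A)=0$$
shows that $L$ is torsion. Now apply (1). ∎

## 3. Proof of Theorem 1

A $d$-abelian category satisfies (Epi$_d$) and (Fin) by definition, and (Push$_d$) by Lemma 2.1. Conversely, assume the three conditions. By (Fin), $\mathcal A$ has weak cokernels. The idea is to filter a finite cokernel sequence, in the homotopy category $K^b(\mathcal A)$, by shifted $d$-exact sequences.

For a bounded cochain complex $C$ in $\mathcal A$, define:

- $H^i(C)$, the cohomology of $\mathcal A(-,C)$ at $P_{C^i}$. This is a right module, not yet known to be finitely presented.
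- $H_i(C)$, the homology of $\mathcal A(C,-)$ at $P^{C^i}$. This is a finitely presented left module.

A triangle $C'\to C\to C''\to$ gives long exact sequences
$$\cdots\to H^{i-1}(C'')\to H^i(C')\to H^i(C)\to H^i(C'')\to\cdots,$$
$$\cdots\to H_i(C'')\to H_i(C)\to H_i(C')\to H_{i-1}(C'')\to\cdots.$$

If all $H^i(C)$ vanish, or all $H_i(C)$ vanish, then $C$ is contractible. If $H^i(C)=0$ for $i>n$, we may successively split off contractible summands at the right end. This replaces $C$ by a complex $\cdots\to C^{n-1}\to Z^n\to0$, where $Z^n$ is a summand of $C^n$. We call this *truncating at $n$*.

If $D$ is a $d$-exact sequence placed in degrees $n-d-1,\dots,n$, then Lemma 2.1(1) gives
$$H^i(D)=0\ \ (i\ne n),\qquad H_i(D)=0\ \ (i\neq n-d-1),\qquad H_{n-d-1}(D)\in\mathcal S.\tag{3.1}$$

**Step 1: the filtration.** Let $f\colon X^0\to X^1$ be any morphism. By (Fin), it begins a complex $C_m=(X^0\to\dots\to X^m)$ with $H_i(C_m)=0$ for $i\neq0$. Appending zeros, we may assume $m\ge d+1$.

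For $n=m,\dots,1$ we construct triangles
$$C_{n-1}\to C_n\to D_n\to,$$
where $D_n$ is a $d$-exact sequence ending in degree $n$. For $0\le n\le m$, the complex $C_n$ will satisfy:

- (i) $H^i(C_n)=0$ for $i>n$, and $H^i(C_n)\cong H^i(C_m)$ for $i\le n$;
- (ii) $H_i(C_n)\in\mathcal S$ for $i\ge1$;
- (iii) $C_n$ is concentrated in degrees $\ge1-d$.

These properties hold for $C_m$. Given $C_n$ with $n\ge1$, truncate it at $n$. Then $H_n(C_n)$ is a submodule of a representable module, so it vanishes by (ii) and (2.1). Thus the last differential $C_n^{n-1}\to C_n^n$ is an epimorphism. By (Epi$_d$), it ends a $d$-exact sequence $D_n$.

Every differential of $D_n$, including the zero differentials on its left, is a weak kernel of the next one, up to the last morphism of $D_n$. So the identities in degrees $n-1$ and $n$ extend to a chain map $C_n\to D_n$. This map is an isomorphism on $H^n$. Let $C_{n-1}$ be its cocone.

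The long exact sequences and (3.1) give (i) and (ii) for $C_{n-1}$. Property (iii) holds because $C_{n-1}^i=C_n^i\oplus D_n^{i-1}$ and $n-d\ge1-d$.

**Step 2: $d$-kernels.** By (i), the only cohomology of $C_0$ is $H^0(C_0)\cong\ker P_f$. After truncation at $0$, the complex $C_0$ lies in degrees $1-d,\dots,0$. It therefore gives a resolution of $\ker P_f$ by $d$ representable modules. Hence $f$ has a $d$-kernel.

**Step 3: monomorphisms.** Suppose that $f$ is monic, so that $C_0\cong0$. We claim that $D_n\cong0$ for $n\ne d+1$. Note that $D_n\not\cong0$ implies $H_{n-d-1}(D_n)\ne0$.

If some $D_n$ is nonzero, let $a$ and $b$ be the least and greatest such indices. We have $C_a\cong D_a$. For $n>a$, the modules $H_i(D_n)$ vanish for $i\le a-d-1$. Hence
$$H_{a-d-1}(C_m)\cong H_{a-d-1}(D_a)\ne0,$$
which forces $a=d+1$.

Likewise $C_m\cong C_b$. Since $C_{b-1}$ is an iterated extension of the $D_n$ with $n<b$, we have $H_i(C_{b-1})=0$ for $i\ge b-d-1$. Hence
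$$H_{b-d-1}(C_m)\cong H_{b-d-1}(D_b)\ne0,$$
which forces $b=d+1$. This proves the claim.

It follows that $C_m\cong D_{d+1}$, so $H^i(C_m)=0$ for $i\ne d+1$. Truncating $C_m$ at $d+1\ge2$ leaves $f$ unchanged and produces a $d$-exact sequence beginning with $f$.

**Step 4: $d$-cokernels.** The category $\mathcal A^{\mathrm{op}}$ satisfies (Fin) by Step 2 and (Epi$_d$) by Step 3. Every epimorphism of $\mathcal A$ is a cokernel, so $\mathcal A^{\mathrm{op}}$ satisfies (Push$_d$) by Lemma 2.1(2). Steps 1 and 2, applied to $\mathcal A^{\mathrm{op}}$, show that $\mathcal A$ has $d$-cokernels. ∎

## 4. Biduality and Theorem 4

In this section $\mathcal A$ is Gorenstein. A complex $C$ in $\mathcal A$ is *totally acyclic* if $\mathcal A(-,C)$ and $\mathcal A(C,-)$ are exact. Call a module $G$ *Gorenstein projective* if $\mathsf E^iG=0$ for all $i>0$.

For such a $G$, splice the dual of a projective resolution of $G$ with a projective resolution of $G^*$. The resulting complex is exact. Its cycles are syzygies of arbitrarily high order, so they are Gorenstein projective, and the dual complex is exact too. Thus $G$ is the cokernel of a differential in a totally acyclic complex. In particular, $G\cong G^{**}$ and $G^*$ is Gorenstein projective.

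Every module $M$ has a finite resolution by Gorenstein projective modules. Hence
$$M\cong\mathbf R\!\operatorname{Hom}(\mathbf R\!\operatorname{Hom}(M,\mathcal A),\mathcal A).$$
This gives the classical biduality spectral sequence. Its second page has $\mathsf E^i\mathsf E^jM$ in position $(i,-j)$, with finitely many nonzero rows. The $r$-th differential goes from $(i,-j)$ to $(i+r,-j-r+1)$. The limit is $M$ in total degree $0$, and zero in all other degrees.

No differential enters column $0$. Consequently:

**(4.1)** *For $j\geq1$, the module $(\mathsf E^jM)^*$ has a finite filtration whose factors are subquotients of the modules $\mathsf E^r\mathsf E^{j+r-1}M$ with $r\ge2$.*

The next lemma uses a descending induction of the kind found in [IJ, Proposition 3.7].

**Lemma 4.1.** *Suppose that $\mathsf E^iF\in\mathcal S$ for all torsion right modules $F$ and all $i$. Then $\mathsf E^jN$ is torsion for all left modules $N$ and all $j\ge1$.*

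*Proof.* The assertion holds for large $j$. If it holds for all indices greater than $j$, then (4.1) gives $(\mathsf E^jN)^*\in\mathcal S$. The dual of any module embeds in a representable module, so $(\mathsf E^jN)^*=0$ by (2.1). ∎

*Proof of Theorem 4, apart from the last sentence.* Let $M$ be a right module. We first show, by descending induction, that $\mathsf E^jM$ is torsion for $j>p$. This is clear for $j>p+q$.

Consider a term $\mathsf E^r\mathsf E^{j+r-1}M$ in (4.1). If $r>q$, then $j+r-1>p+q$ and the term vanishes. If $r\le q$, it vanishes because $\mathsf E^{j+r-1}M$ is a torsion left module by induction. So $(\mathsf E^jM)^*=0$.

Now let $F$ be a torsion right module. Then $\mathsf E^iF$ is zero for $i\le p$ and torsion for $i>p$. Since $q\ge1$, Lemma 2.1(2) gives $\mathsf E^iF\in\mathcal S$ for all $i$. By Lemma 4.1, $\mathsf E^jN$ is torsion for all left modules $N$ and all $j\ge1$. The same holds for right modules by symmetry.

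For the assertion on grades, we may assume $p\ge q$. Suppose that a torsion left module $N$ has grade $j\le p$. A projective resolution $Q_\bullet$ of $N$ gives an exact sequence
$$0\to Q_0^*\to\dots\to Q_j^*\to L\to0$$
with $0\neq\mathsf E^jN\subseteq L$. The torsion right module $\mathsf E^jN$ has grade $>p\ge\operatorname{pd}L$. Dimension shifting gives $\operatorname{Hom}(\mathsf E^jN,L)=0$, a contradiction. ∎

The assertion on dominant dimension is proved in Section 6.

**Remark 4.2.** Kvamme's axioms for $d$-precluster tilting subcategories [K1, Theorem 1.2(3)] translate as follows.

- (A1) and its dual say that $\mathcal A$ is coherent.
- (A4.$d$) and its dual say that $\mathcal A$ is Gorenstein of dimension $\le d+1$.
- ($d$-Rigid) says that torsion right modules have grade $>d$.
- (A2)$^{\mathrm{op}}$ says that torsion left modules have grade $>1$.
- (A3) says that $\ker P_c/\operatorname{im}P_f=\mathsf E^1(\operatorname{coker}P^f)$ is torsion whenever $c$ is a weak cokernel of $f$.

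By Theorem 4 with $(p,q)=(d,1)$, the axioms (A3) and (A3)$^{\mathrm{op}}$ follow from the others.

## 5. Splitting off the self-injective part

**Proposition 5.1.** *Let $\mathcal A$ be Krull–Schmidt and Gorenstein. Suppose that, on both sides,*

- *torsion modules have finite projective dimension and are closed under submodules;*
- *$\mathsf E^1M$ is torsion for every module $M$.*

*Then $\mathcal A=\mathcal A'\times\mathcal A''$, where $\mathcal A'$ has finite global dimension on both sides and $\mathcal A''$ is self-injective.*

*Proof.* Modules have projective covers, because $\mathcal A$ is Krull–Schmidt. Let $\mathcal G$ be the class of Gorenstein projective right modules without nonzero projective summands. Every Gorenstein projective right module is the sum of a projective module and a module in $\mathcal G$. Call a complex *minimal* if its differentials lie in the radical of $\mathcal A$.

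The modules in $\mathcal G$ are exactly the cokernels of differentials in minimal totally acyclic complexes. Indeed, for $G\in\mathcal G$, use minimal resolutions in the construction at the start of Section 4. The splicing map is radical because $G$ has no projective summand. Conversely, if such a cokernel has a projective summand $P$, total acyclicity makes $1_P$ factor through the next differential, so $P=0$.

Let $\mathcal X$ be the class of indecomposable summands of terms of minimal totally acyclic complexes. This definition is self-dual.

**Step 1: $P_X$ and $P^X$ are injective for $X\in\mathcal X$.** Let $(C,\partial)$ be minimal and totally acyclic. Let $F$ be a torsion right module and $x\in F(C^0)$.

The subquotient $F'=\langle x\rangle/\langle x\partial^{-1}\rangle$ is torsion, so it has finite projective dimension. Induction on this dimension shows that the complex $F'(C)$ is exact. The class of $x$ is a cycle, hence a boundary. Therefore
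$$x=x(s\partial^0+\partial^{-1}t)$$
for some $s\colon C^1\to C^0$ and $t\colon C^0\to C^{-1}$. The endomorphism in parentheses is radical, so $x=0$.

Thus torsion right modules vanish on $\mathcal X$. By symmetry, so do torsion left modules. For $X\in\mathcal X$ and any right module $M$, we get $\operatorname{Ext}^1(M,P_X)=(\mathsf E^1M)(X)=0$. The argument for $P^X$ is dual.

**Step 2: every right module is $G\oplus L$ with $G\in\mathcal G$ and $\operatorname{pd}L<\infty$.** By Auslander–Buchweitz approximation [AB, Theorem 1.1], every right module $M$ fits into an exact sequence
$$0\to K\xrightarrow{\binom uv}G\oplus P\to M\to0$$
with $\operatorname{pd}K<\infty$, $G\in\mathcal G$ and $P$ projective.

Let $\pi\colon Q\to G$ be a projective cover. By Step 1, all terms of the minimal projective resolution of $G$ are injective. Hence
$$\operatorname{Ext}^1(K,\Omega G)\cong\operatorname{Ext}^n(K,\Omega^nG)=0\qquad(n\gg0).$$
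So $u=\pi w$ for some $w\colon K\to Q$. Since $Q$ is injective, $w=au+bv$ for some $a\colon G\to Q$ and $b\colon P\to Q$.

The endomorphism $a\pi$ of $Q$ is radical, because $G$ has no projective summand. Thus $1-a\pi$ is invertible, and so is $1-\pi a$. The automorphism
$$\begin{pmatrix}1-\pi a&-\pi b\\0&1\end{pmatrix}$$
of $G\oplus P$ carries $\binom uv$ to $\binom 0v$. Therefore $v$ is monic and $M\cong G\oplus P/v(K)$, as required.

**Step 3: $\mathcal G$ is closed under quotients and submodules.** Let $G\in\mathcal G$, and let $G\to L$ be onto with $\operatorname{pd}L<\infty$. Since $\operatorname{Ext}^1(G,\Omega L)=0$, this map lifts to the projective cover of $L$. The lift is onto, hence split, so $L=0$. By Step 2, every quotient of $G$ lies in $\mathcal G$.

If $K\subseteq G$, then $G/K\in\mathcal G$, so $K$ is Gorenstein projective. A projection of $K$ onto a projective summand extends to $G$, because $\mathsf E^1(G/K)=0$. That summand is then a summand of $G$, hence zero. So $K\in\mathcal G$.

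**Step 4: the decomposition.** Let $X\in\mathcal X$, and let $Y$ be indecomposable with $\mathcal A(Y,X)\ne0$. Choose a minimal totally acyclic complex $C$ such that $X$ is a summand of $C^0$.

The module $P_{C^0}$ is an extension of two modules in $\mathcal G$. Hence $P_Y$ has a nonzero map to a module in $\mathcal G$. Its image lies in $\mathcal G$ by Step 3 and has projective cover $P_Y$. Thus $Y\in\mathcal X$. By symmetry, $\mathcal A(X,Y)\neq0$ also implies $Y\in\mathcal X$.

It follows that $\mathcal A=\mathcal A'\times\mathcal A''$ with $\mathcal A''=\operatorname{add}\mathcal X$. The factor $\mathcal A''$ is self-injective by Step 1. The factor $\mathcal A'$ has no nonzero minimal totally acyclic complex, so its Gorenstein projective modules are projective on both sides. Being Gorenstein, it has finite global dimension. ∎

*Proof of Theorem 2.* In a self-injective category, all monomorphisms and epimorphisms split, so (Epi$_d$) and (Push$_d$) hold. Each of these conditions holds in a product if and only if it holds in both factors. This proves one direction.

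Conversely, assume (Epi$_d$) and (Push$_d$). Every torsion right module $F$ is resolved by $\mathcal A(-,D)$ for a $d$-exact sequence $D$. With Lemma 2.1(1), this gives
$$\operatorname{pd}F\le d+1,\qquad \mathsf E^iF=0\ \ (i\neq d+1),\qquad\mathsf E^{d+1}F\in\mathcal S.\tag{5.1}$$
By Lemma 4.1, $\mathsf E^jN$ is torsion for all left modules $N$ and all $j\geq1$.

Let $N$ be a torsion left module. Then $\mathsf E^0N=0$, so by (5.1) the spectral sequence of $N$ is concentrated in column $d+1$. Hence $N\cong\mathsf E^{d+1}F$ for the torsion right module $F=\mathsf E^{d+1}N$.

If $\mathcal A(-,D)$ resolves $F$ as above, then $\mathcal A(D,-)$ resolves $N$. Thus $\operatorname{pd}N\le d+1$ and $\mathsf E^iN=0$ for $i\ne d+1$.

By Lemma 2.1(2) and its dual, torsion modules on both sides are closed under submodules. Lemma 4.1 now applies to $\mathcal A^{\mathrm{op}}$, and shows that $\mathsf E^1M$ is torsion for every right module $M$.

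Proposition 5.1 gives $\mathcal A=\mathcal A'\times\mathcal A''$ with $\mathcal A''$ self-injective. The factor $\mathcal A'$ satisfies (Epi$_d$), (Push$_d$) and (Fin). It is $d$-abelian by Theorem 1. ∎

## 6. Dualizing varieties

Let $\mathcal A$ be a dualizing $R$-variety with duality $\mathrm D$. We use the following standard facts [AR].

Modules have projective covers and injective envelopes, and every nonzero module has a simple submodule. For indecomposable $X$, the simple tops $S_X$ of $P_X$ and $S^X$ of $P^X$ are finitely presented. Their injective envelopes are $I_X=\mathrm DP^X$ and $\mathrm DP_X$, respectively. We have $\operatorname{Hom}(M,I_X)\cong \mathrm DM(X)$, and this is nonzero exactly when $S_X$ is a subquotient of $M$.

The module $I_X$ is a summand of the $n$-th term of the minimal injective resolution of $M'$ if and only if $\operatorname{Ext}^n(S_X,M')\ne0$. Therefore, even when $M$ has infinite length,
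$$\operatorname{Ext}^n(M,M')\ne0\ \Longrightarrow\ \operatorname{Ext}^n(S,M')\ne0\ \text{ for some simple subquotient $S$ of $M$.}\tag{6.1}$$

**Lemma 6.1.** *Suppose that $P_Y$ is injective whenever $S^Y$ is not torsion. Then $I_X$ is projective whenever $S_X$ is not torsion. If, in addition, torsion simple right modules have grade $>r$, then $\operatorname{dom.dim}\mathcal A>r$.*

*Proof.* The simple submodules of a projective left module are not torsion. By hypothesis, the injective envelope of a projective left module is therefore projective. Dually, every injective right module $I$ is a quotient of a projective-injective module $Q$.

An embedding $P_Z\to I$ lifts to an embedding $P_Z\to Q$. Hence every non-torsion simple right module embeds in a projective-injective module. This proves the first assertion.

If $I_X$ occurs in degree $k\le r$ of the minimal injective resolution of $P_Z$, then $\mathsf E^kS_X\ne0$. So $S_X$ is not torsion, and $I_X$ is projective. ∎

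*End of the proof of Theorem 4.* For every right module $M$, the module $\mathsf E^1M$ is torsion, hence lies in $\mathcal S$. If $S^Y$ is not torsion, it is not a subquotient of $\mathsf E^1M$, so $\operatorname{Ext}^1(M,P_Y)=0$. Apply Lemma 6.1 with $r=\max(p,q)$. ∎

*Proof of Theorem 3.* Assume (1). By [IJ], the $d$-Auslander factor is $d$-abelian. So $\mathcal A$ is Gorenstein, and (2) follows from Theorem 2.

An indecomposable object $X$ is the target of a non-split epimorphism if and only if $S_X$ is torsion. Such an $X$ lies in the $d$-abelian factor. There, $\mathsf E^{d+1}$ is a duality between the Serre subcategories of torsion right and left modules [IJ, Lemma 3.3]. Hence $\mathsf E^{d+1}S_X$ is simple. By (5.1), the minimal projective resolution of $S_X$ is then a $d$-almost split sequence. This proves (3).

Now assume (2) or (3). In either case, every torsion simple right module $S$ satisfies
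$$\operatorname{pd}S=d+1,\qquad\mathsf E^iS=0\ \ (i\ne d+1),\qquad 0\neq\mathsf E^{d+1}S\in\mathcal S.\tag{6.2}$$
Under (2), this follows from Lemma 2.1(1). Under (3), the module $\mathsf E^{d+1}S$ is simple and torsion, hence lies in $\mathcal S$. We verify the hypotheses of Theorem 2.

*The category $\mathcal A$ is Gorenstein.* Let $Y$ be indecomposable, and suppose that $P_Y$ has injective dimension $n\ge1$. Choose a simple module $S$ with $\operatorname{Ext}^n(S,P_Y)\neq0$. If $S$ embedded in a projective module $P$, this group would be isomorphic to $\operatorname{Ext}^{n+1}(P/S,P_Y)=0$. So $S$ is torsion.

By (6.2), $n=d+1$, and $S^Y$ is a subquotient of $\mathsf E^{d+1}S\in\mathcal S$. We have shown:
$$P_Y\text{ is not injective}\ \Longrightarrow\ \operatorname{id}P_Y=d+1\text{ and $S^Y$ is torsion}.\tag{6.3}$$

By Lemma 6.1, $\operatorname{dom.dim}\mathcal A\ge d+1$, and $I_X$ is projective whenever $S_X$ is not torsion. If $S_X$ is torsion, then $I_X$ is a summand of the last term of some minimal injective resolution
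$$0\to P_Y\to I^0\to\dots\to I^{d+1}\to0.$$
Here $I^0,\dots,I^d$ are projective. Thus in all cases $\operatorname{id}P^X=\operatorname{pd}I_X\le d+1$. Together with (6.3), this shows that $\mathcal A$ is Gorenstein.

*Condition* (Epi$_d$) *holds.* Let $f$ be an epimorphism and $F=\operatorname{coker}P_f$. If $S_X$ is not torsion, then $I_X$ is projective, so $\operatorname{Hom}(F,I_X)=0$. Hence all simple subquotients of $F$ are torsion.

By (6.1) and (6.2), $\operatorname{pd}F\le d+1$ and $F$ has grade $\geq d+1$. Extending $P_f$ to a projective resolution of length $d+1$ gives a $d$-exact sequence ending with $f$.

*Condition* (Push$_d$) *holds.* If $f$ begins a $d$-exact sequence, then $\operatorname{coker}P^f=\mathsf E^{d+1}F$ for some right module $F$. If $S^Y$ is a subquotient of this module, then $P_Y$ is not injective, so $S^Y$ is torsion by (6.3).

A nonzero submodule of a representable module contains a non-torsion simple module. Hence no submodule of $\operatorname{coker}P^f$ has a nonzero map to a representable module. Lemma 2.1(1) gives (Push$_d$).

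By Theorem 2, $\mathcal A$ is the product of a $d$-abelian category and a self-injective category. Both factors are dualizing, and the first is $d$-Auslander by [IJ]. ∎

Recall from [IS] that a subcategory $\mathcal M\subseteq\operatorname{mod}\Lambda$ is *$d$-precluster tilting* if it is a functorially finite generator-cogenerator, is stable under $\tau_d$ and $\tau_d^-$, and satisfies $\operatorname{Ext}^i_\Lambda(\mathcal M,\mathcal M)=0$ for $0<i<d$.

**Corollary 6.2.** *Let $\Lambda$ be a connected Artin algebra. Let $\mathcal M\subseteq\operatorname{mod}\Lambda$ be a $d$-precluster tilting subcategory containing a non-projective module. Then $\mathcal M$ is $d$-cluster-tilting if and only if every indecomposable non-projective module in $\mathcal M$ ends a $d$-almost split sequence in $\mathcal M$.*

*Proof.* Necessity is Iyama's theorem [I1].

For sufficiency, $\mathcal M$ is a dualizing variety because it is functorially finite [IJ, Proposition 2.4]. It is Gorenstein by [K1, Theorem 1.2(3)], as translated in Remark 4.2. It is connected because $\Lambda$ is connected and $\mathcal M$ is a generator.

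The epimorphisms of $\mathcal M$ are the surjections, and some of them do not split. Theorem 3 therefore gives $\operatorname{gl.dim}\mathcal M\le d+1$.

Suppose that $\operatorname{Ext}^i_\Lambda(\mathcal M,Z)=0$ for $0<i<d$. An injective resolution of $Z$ exhibits $\operatorname{Hom}_\Lambda(-,Z)|_{\mathcal M}$ as a $(d+1)$-st syzygy. This functor is therefore representable, and evaluation at $\Lambda$ gives $Z\in\mathcal M$. For a functorially finite generator, this one-sided maximality implies that $\mathcal M$ is $d$-cluster-tilting [IJ, Proposition 2.13]. ∎

## 7. Sharpness

Let $k$ be a field.

**Example 7.1.** For $p\ge1$ and $q\ge0$, let $A_{p,q}$ be the radical square zero $k$-algebra with quiver
$$0\to1\to\dots\to p\rightrightarrows p+1\to\dots\to p+q+1.$$
Put $\mathcal A=\operatorname{proj}A_{p,q}$, and regard right modules as representations of this quiver.

The last simple module is projective, $\Omega S_p=S_{p+1}^2$, and $\Omega S_i=S_{i+1}$ for the other $i$. Hence the global dimension is $p+q+1$.

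The only torsion simple right module is $S_0$. A torsion right module is therefore a quotient of a sum of copies of the length-two module $P_0$. Having no projective summand, it lies in $\operatorname{add}S_0$.

For $1\le i\le p$, the space $\operatorname{Hom}(S_i,A_{p,q})$ is spanned by the inclusion $S_i\to P_{i-1}$. Thus $\mathsf E^iS_0=\mathsf E^1S_{i-1}=0$, and torsion right modules have grade $>p$. For $q\ge1$ we have $A_{p,q}^{\mathrm{op}}\cong A_{q,p}$, so torsion left modules have grade $>q$.

On the other hand, $S_{p+1}$ embeds in $A_{p,q}$, and its injective envelope has top $S_p^2$. This indecomposable module is not projective, so the dominant dimension is $0$. There are two consequences.

- For all $p,q\ge1$, Theorem 4 fails if $p+q$ is replaced by $p+q+1$.
- The connected category $\operatorname{proj}A_{d,0}$ has global dimension $d+1$ and satisfies (Epi$_d$). It is neither $d$-abelian nor self-injective. So (Push$_d$) cannot be omitted from Theorems 1–3.

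**Example 7.2.** Let $\mathcal A$ be the additive hull of the $k$-category
$$X_1\to X_2\to X_3\to\cdots$$
with radical square zero. It is connected and locally bounded, hence dualizing.

Every simple right module $S_i$ is the socle of $P_{X_{i+1}}$. So there are no nonzero torsion right modules, and every epimorphism splits. Every $d$-exact sequence is then contractible, and (Epi$_d$) and (Push$_d$) hold.

Since $\operatorname{pd}S_i=i-1$, every morphism has an $n$-kernel for some $n$. Since $I_{X_i}=P_{X_{i+1}}$, every $P^X$ is injective.

However, $X_1\to X_2$ is a non-split monomorphism. So $\mathcal A$ is neither $d$-abelian nor self-injective. Thus the finiteness hypotheses in Theorems 1 and 3 can be neither omitted nor replaced by their duals.

**Example 7.3.** Let $\mathcal A=\operatorname{proj}k(1\to2)$. Its global dimension is $1$, so (Fin) holds. A non-contractible $d$-exact sequence would resolve a module of projective dimension $d+1\geq 2$. Hence all $d$-exact sequences are contractible, and (Push$_d$) holds. But $\mathcal A$ has a non-split epimorphism, so it is not $d$-abelian. Thus (Epi$_d$) cannot be omitted from Theorem 1.
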